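\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
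\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\title[Dirac's bound for real line arrangements]
{On Dirac's bound for real line arrangements:\\ the remaining degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akiyama, Ito, Kobayashi and Nakamura asked whether for every $d\ge8$ there are
$d$ non-collinear points in the real plane, each lying on at most
$\lfloor d/2\rfloor$ of the lines they span. They found such sets for all $d$
except $d=12k+11$ with $k\ge4$, and left this case open. We settle it by an
explicit family of line arrangements defined over $\Q$, so that the answer is
positive for every $d\ge8$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\A$ be an arrangement of $d$ lines in $\PP^2(\R)$, not all through one
point. For $L\in\A$ let $r_L$ be the number of singular points of $\A$ on $L$,
that is, of points where $L$ meets the other lines. We put
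\[
\rho(\A)=\max_{L\in\A}r_L,
\qquad
t(d)=\min_{|\A|=d}\rho(\A).
\]
By projective duality, $t(d)$ is the largest integer such that every set of $d$
non-collinear points in $\R^2$ has a point on at least $t(d)$ connecting lines.

The study of $t(d)$ goes back to Dirac \cite{Dirac}, who expected the lower
bound $\floor{d/2}$. Gr\"unbaum \cite{Gru} found exceptions in several small
degrees, and Felsner found an infinite family of them, with $d=12k+7$ and
$\rho=6k+2$, see \cite[p.~313]{BMP}. The conjecture is therefore now stated as
$t(d)\ge d/2-c$ for an absolute constant $c$, and in this form it is open.
Linear lower bounds were first obtained by Beck \cite{Beck} and by Szemer\'edi
and Trotter \cite{ST}, and Han \cite{Han} proved that $t(d)\ge\ceil{d/3}+1$.

In the opposite direction, one wants to know whether Dirac's value is reached
in every degree. This was asked by Akiyama, Ito, Kobayashi and Nakamura.

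\begin{problem}[\cite{AIKN}]\label{P1}
Is it true that $t(d)\le\floor{d/2}$ for every $d\ge8$?
\end{problem}

The main result of \cite{AIKN} is that
\begin{equation}\label{eq:AIKN}
t(d)\le\floor{d/2}
\quad\text{for all }d\ge8\text{ which are not of the form }12k+11
\text{ with }k\ge4 .
\end{equation}
The remaining degrees $59,71,83,\dots$ are left open there, see also
\cite[\S2]{LPS}. The difficulty in odd degree is that one needs the strict
inequality $\rho(\A)<d/2$. By a theorem of Florek \cite{Florek}, this never
holds when $\A$ is contained in three pencils with collinear centres.

\subsection*{Results of the paper}

Our examples use six pencils with collinear centres. For a linear form $u$ in
$x,y$ and an integer $h\ge0$ we write $P_h(u)=\prod_{j=-h}^{h}(u-jz)$.

\begin{theorem}\label{thmA}
For every $k\ge3$ the arrangement
\[
\A_k\colon\quad
z\,P_{k+1}(x)\,P_{k+1}(y)\,P_{k}(x+y)\,
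P_{k+1}(x+2y)\,P_{k+1}(2x+y)\,P_{k-2}(x-y)=0
\]
consists of $12k+11$ lines and satisfies $\rho(\A_k)=6k+5$.
\end{theorem}

This completes the solution of Problem \ref{P1}.

\begin{theorem}\label{thmB}
One has $t(d)\le\floor{d/2}$ for every $d\ge8$. For $d\ge36$ there is an
arrangement $\A$ of $d$ lines defined over $\Q$ with $\rho(\A)\le\floor{d/2}$.
\end{theorem}

We use \eqref{eq:AIKN} only for $d\le35$. Both theorems are deduced from a
classification inside a six-parameter family, which we now describe. On the
plane $x_1+x_2+x_3=0$ in $\R^3$ consider the linear forms $x_1,x_2,x_3$ and
\[
y_1=x_2-x_3,\qquad y_2=x_3-x_1,\qquad y_3=x_1-x_2 .
\]
Up to sign, these are the short and the long roots of type $G_2$. Given triples
$\ba=(a_1,a_2,a_3)$ and $\bb=(b_1,b_2,b_3)$ of non-negative integers, the
\emph{hexagonal arrangement} $\HH(\ba,\bb)$ consists of the line at infinity
and the lines
\[
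X_i(j)\colon x_i=j\quad(|j|\le a_i),
\qquad
Y_i(j)\colon y_i=j\quad(|j|\le b_i),
\]
where $i=1,2,3$ and $j\in\Z$. We call $(\ba,\bb)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\max\bigl\{|a_l-a_m|,\,|b_l-b_m|\bigr\}\ \le\ \min\{a_i,\,b_i-1\}
\qquad\text{whenever }\{i,l,m\}=\{1,2,3\}.
\end{equation}

\begin{theorem}\label{thmC}
Let $(\ba,\bb)$ be admissible, and let $d$ be the number of lines of
$\HH=\HH(\ba,\bb)$. Then $\rho(\HH)<d/2$ if and only if, after a simultaneous
permutation of the indices,
\[
\ba=(a,a,a-c),\qquad \bb=(b,b,b-e),\qquad c\in\{0,1\},\quad e\in\{0,1,2,3\},
\]
and either $a+b$ is even or $c=e=0$. In this situation
\[
d=6(a+b)+7-2(c+e).
\]
Moreover, $\rho(\HH)=(d-3)/2$ if $c=e=0$ and $a+b$ is even, and
$\rho(\HH)=(d-1)/2$ in the other cases.
\end{theorem}

For $c=e=0$ these are the generalized Catalan arrangements of type $G_2$, see
\cite{AT}. If in addition $a+b$ is even, then $d$ and $\rho$ take the same
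values as in Felsner's family. Theorem \ref{thmC} shows that one can delete up
to four suitable pairs of parallel lines from such an arrangement without
losing the inequality $\rho<d/2$. The residue of $d$ modulo $12$ then runs
through $7,5,3,1,11$. In particular, $(c,e)=(1,3)$ is the only admissible type
which works in degree $12k+11$.

The singular points on the lines of $\HH(\ba,\bb)$ are counted in
Section \ref{sec:count}, and Theorems \ref{thmA}--\ref{thmC} are proved in
Section \ref{sec:class}. No computer calculation is involved. In
Section \ref{sec:jac} we show that for infinitely many $k$ the usual algebraic
bound for $r_L$, in terms of Jacobian relations, is too weak to give
Theorem \ref{thmA}.

\begin{remark}
All our results on $t(d)$ are upper bounds. We do not decide whether
$t(12k+11)=6k+5$, and we make no claim about the conjectural inequality
$t(d)\ge d/2-c$.
\end{remark}

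\subsection*{Conventions}

The degree of an arrangement is its number of lines. Intervals are closed
intervals of $\R$, and the radius of an interval is half of its length. For a
pair $(\ba,\bb)$ we put
\[
A=a_1+a_2+a_3,\qquad B=b_1+b_2+b_3,
\]
so that $\HH(\ba,\bb)$ has degree
\begin{equation}\label{eq:d}
d=2(A+B)+7 .
\end{equation}

\section{Numerical preliminaries}
\label{sec:prelim}

In this section and the next one, $(\ba,\bb)$ is admissible and
$\HH=\HH(\ba,\bb)$. By \eqref{eq:adm} all $b_i$ are positive, and for
$\{i,l,m\}=\{1,2,3\}$ we have
\begin{equation}\label{eq:tri}
a_l\le a_m+a_i,\qquad a_l<a_m+b_i,\qquad b_l\le b_m+a_i,\qquad b_l<b_m+b_i .
\end{equation}
Let $\eps_i\in\{0,1\}$ be the residue of $a_i+b_i$ modulo $2$, and set
\begin{equation}\label{eq:ab}
\alpha_i=(a_i-a_l)+(a_i-a_m),
\qquad
\beta_i=\ceil*{\frac{b_i-b_l}{3}}+\ceil*{\frac{b_i-b_m}{3}} .
\end{equation}

The counts below rest on three elementary facts.

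\begin{lemma}\label{lem:elem}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The convex hull of finitely many intervals with centres $c_\mu$ and radii
$h_\mu$ has length $\max\bigl(h_\mu+h_\nu+|c_\mu-c_\nu|\bigr)$, the maximum
being taken over all pairs $\mu,\nu$, including $\mu=\nu$.
\item Let $h\ge0$ and $j$ be integers. The number of integers $n$ with
$|n|\le h$ and $n+j$ odd is $h$ if $h+j$ is even, and $h+1$ otherwise.
\item Among $N$ consecutive integers, at least $\floor{2N/3}$ and at most
$\ceil{2N/3}$ are prime to $3$. Hence any $N+1$ consecutive integers contain at
least as many integers prime to $3$ as any $N$ consecutive integers.
\end{enumerate}
\end{lemma}

\begin{proof}
The length in (i) is $\max(c_\mu+h_\mu)-\min(c_\nu-h_\nu)$. For (ii), exactly
$h+1$ of the integers $-h,\dots,h$ have the parity of $h$. In (iii) the number
of multiples of $3$ is $\floor{N/3}$ or $\ceil{N/3}$, and
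$\ceil{2N/3}=\floor{2(N+1)/3}$.
\end{proof}

A permutation of $x_1,x_2,x_3$ permutes $y_1,y_2,y_3$ in the same way, up to
sign, and $\HH$ is symmetric about the origin. It is therefore enough to study
the lines $X_1(j)$ and $Y_3(j)$ with $j\ge0$. On both we use the affine
coordinate $s=x_2$. On $X_1(j)$ we have
\[
x_3=-s-j,\qquad y_1=2s+j,\qquad y_2=-s-2j,\qquad y_3=j-s,
\]
and on $Y_3(j)$ we have
\[
x_1=s+j,\qquad x_3=-2s-j,\qquad y_1=3s+j,\qquad y_2=-3s-2j .
\]
Let $L$ be one of these two lines, and let $u$ be one of the five forms which
are not constant on $L$. The lines $u=\mathrm{const}$ of $\HH$ cut out on $L$
the set $I(u)\cap\frac1q\Z$, where the interval $I(u)$ and the integer $q$ are
given in Table \ref{tab:traces}. The singular points on $L$ are the points of
these five sets, together with one point at infinity. Note that every integer
lying in one of the five intervals is a singular point.

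\begin{table}[ht]
\caption{The intervals $I(u)$ on $X_1(j)$ (left) and on $Y_3(j)$ (right).}
\label{tab:traces}
\begin{tabular}{cccc}
\toprule
$u$ & centre & radius & $q$\\
\midrule
$y_2$ & $-2j$ & $b_2$ & $1$\\
$x_3$ & $-j$ & $a_3$ & $1$\\
$y_1$ & $-j/2$ & $b_1/2$ & $2$\\
$x_2$ & $0$ & $a_2$ & $1$\\
$y_3$ & $j$ & $b_3$ & $1$\\
\bottomrule
\end{tabular}
\qquad\qquad
\begin{tabular}{cccc}
\toprule
$u$ & centre & radius & $q$\\
\midrule
$x_1$ & $-j$ & $a_1$ & $1$\\
$y_2$ & $-2j/3$ & $b_2/3$ & $3$\\
$x_3$ & $-j/2$ & $a_3/2$ & $2$\\
$y_1$ & $-j/3$ & $b_1/3$ & $3$\\
$x_2$ & $0$ & $a_2$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\section{Singular points on the lines of a hexagonal arrangement}
\label{sec:count}

We sort the affine singular points of a line by the denominator of $s$. It
turns out that in each pencil the outermost lines carry the most singular
points.

\subsection{The short roots}

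\begin{proposition}\label{P:short}
For $L=X_i(j)\in\HH$ one has $r_L\le A+B+2+\eps_i+\alpha_i$, with equality if
$|j|=a_i$.
\end{proposition}

\begin{proof}
We may assume that $i=1$ and $0\le j\le a_1$. Put $\Lambda=3a_1+b_2+b_3$, and
let $J$ be the convex hull of the five intervals on $L$.

Since $b_1<b_2+b_3$, the interval $I(y_1)$ is contained in
$\frac12\bigl(I(y_2)+I(y_3)\bigr)$, so it may be omitted when computing $J$. By
Lemma \ref{lem:elem}(i), the length of $J$ is the largest of the six left hand
sides below and of those obtained from them by exchanging the indices $2$ and
$3$. The inequalities $b_3\le a_1+b_2$, $a_2<a_1+b_3$ and $a_3<a_1+b_2$ of
\eqref{eq:tri} give
\begin{align*}
2b_3&\le\Lambda-2a_1,\\
2a_2&<2a_1+2b_3\le\Lambda,\\
a_2+b_3+j&<2a_1+2b_3\le\Lambda,\\
a_2+b_2+2j&<\Lambda,\\
a_2+a_3+j&<\Lambda,\\
b_2+b_3+3j&=\Lambda-3(a_1-j).
\end{align*}
The same estimates hold after the exchange. Thus $J$ has length $\Lambda$ if
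$j=a_1$, and length less than $\Lambda$ if $j<a_1$.

Let $j=a_1$. In the sequence $I(y_2),I(x_3),I(x_2),I(y_3)$ consecutive centres
are at distance $a_1$, and by \eqref{eq:tri} each of the sums $b_2+a_3$,
$a_3+a_2$, $a_2+b_3$ is at least $a_1$. Hence consecutive intervals meet, and
their union is $J$. The endpoints of $J$ are integers, so $L$ has exactly
$\Lambda+1$ singular points with $s\in\Z$. The other affine singular points
come from the lines $Y_1(n)$ with $n+j$ odd, and there are $b_1+\eps_1$ of them
by Lemma \ref{lem:elem}(ii). Adding the point at infinity, we obtain
\[
r_L=\Lambda+b_1+\eps_1+2=A+B+2+\eps_1+\alpha_1 .
\]

If $j<a_1$, then $J$ contains at most $\Lambda$ integers, and there are at most
$b_1+1$ affine singular points with $s\notin\Z$. So $r_L\le\Lambda+b_1+2$,
which does not exceed the value found for $j=a_1$.
\end{proof}

\subsection{The long roots}

\begin{proposition}\label{P:long}
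For $L=Y_i(j)\in\HH$ one has $r_L\le A+B+2+\eps_i+\beta_i$, with equality if
$|j|=b_i$.
\end{proposition}

\begin{proof}
We may assume that $i=3$ and $0\le j\le b_3$. Put $\Lambda=a_1+a_2+b_3>0$, and
let $J$ be the convex hull of the five intervals on $L$.

\emph{Denominator one.} Since $a_3\le a_1+a_2$, we have
$I(x_3)\subset\frac12\bigl(I(x_1)+I(x_2)\bigr)$, and $I(x_3)$ may be omitted
when computing $J$. The length of $J$ is then the largest of the six left hand
sides below and of those obtained by exchanging the indices $1$ and $2$. By
\eqref{eq:tri} we have $a_2<a_1+b_3$, $b_1\le a_2+b_3$, $b_2\le a_1+b_3$ and
$b_1<b_2+b_3\le a_1+2b_3$. Therefore
\begin{align*}
2a_2&<\Lambda,\\
\tfrac23b_1&\le\tfrac23\Lambda<\Lambda,\\
a_2+\tfrac13(b_1+j)&<a_2+\tfrac13a_1+b_3\le\Lambda,\\
a_2+\tfrac13(b_2+2j)&\le\Lambda-\tfrac23(b_3-j),\\
\tfrac13(b_1+b_2+j)&\le\Lambda-\tfrac13(b_3-j),\\
a_1+a_2+j&=\Lambda-(b_3-j),
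\end{align*}
and likewise after the exchange. If $j<b_3$, then $J$ has length less than
$\Lambda$ and contains at most $\Lambda$ integers. If $j=b_3$, then $J$ has
length $\Lambda$, so $J=[-a_1-b_3,\,a_2]$. In this case consecutive centres in
the sequence $I(x_1),I(y_2),I(y_1),I(x_2)$ are at distance $b_3/3$, and each of
$3a_1+b_2$, $b_2+b_1$, $b_1+3a_2$ is at least $b_3$ by \eqref{eq:tri}. Hence
consecutive intervals meet, and there are exactly $\Lambda+1$ singular points
with $s\in\Z$.

\emph{Denominator two.} These points come from the lines $X_3(n)$ with $n+j$
odd. By Lemma \ref{lem:elem}(ii) their number is at most $a_3+1$, and it is
$a_3+\eps_3$ if $j=b_3$.

\emph{Denominator three.} Let $T_j$ be the number of these points. It is the
number of integers prime to $3$ in
\[
U_j=[-b_2-2j,\,b_2-2j]\ \cup\ [-b_1-j,\,b_1-j].
\]
The convex hull of $U_j$ has length $\max\{2b_1,\,2b_2,\,b_1+b_2+j\}$, and
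$2b_1<B$, $2b_2<B$ by \eqref{eq:tri}. For $j=b_3$ the two intervals meet, so
$U_j=[-b_2-2b_3,\,b_1-b_3]$. This interval contains $B+1$ integers, of which
\[
\floor*{\frac{b_1-b_3}{3}}+\floor*{\frac{b_2+2b_3}{3}}+1=b_3+1-\beta_3
\]
are multiples of $3$. Hence $T_{b_3}=b_1+b_2+\beta_3$. For $j<b_3$ the integers
of $U_j$ lie among $B$ consecutive integers, so $T_j\le T_{b_3}$ by
Lemma \ref{lem:elem}(iii).

Adding the three contributions and the point at infinity, we get for $j=b_3$
\[
r_L=(\Lambda+1)+(a_3+\eps_3)+(b_1+b_2+\beta_3)+1=A+B+2+\eps_3+\beta_3,
\]
and for $j<b_3$
\[
r_L\le\Lambda+(a_3+1)+(b_1+b_2+\beta_3)+1=A+B+2+\beta_3 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:rho}
For every admissible pair $(\ba,\bb)$ one has
\begin{equation}\label{eq:rho}
\rho(\HH)=\frac{d-3}{2}+\max_{1\le i\le3}
\bigl(\eps_i+\max\{\alpha_i,\beta_i\}\bigr).
\end{equation}
\end{corollary}

\begin{proof}
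By \eqref{eq:d} and Propositions \ref{P:short} and \ref{P:long}, the right hand
side is the maximum of $r_L$ over the affine lines of $\HH$. The line at
infinity has six singular points, so it remains to see that the right hand side
is at least $6$. As $\alpha_1+\alpha_2+\alpha_3=0$, it is at least $A+B+2$, and
this suffices when $A+B\ge4$. Otherwise $\ba=(0,0,0)$ and $\bb=(1,1,1)$, and
the right hand side equals $6$.
\end{proof}

\section{The classification and degree \texorpdfstring{$12k+11$}{12k+11}}
\label{sec:class}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thmC}]
Since $d$ is odd, \eqref{eq:rho} shows that $\rho(\HH)<d/2$ if and only if
\begin{equation}\label{eq:cond}
\eps_i+\alpha_i\le1\quad\text{and}\quad\eps_i+\beta_i\le1
\qquad\text{for }i=1,2,3 .
\end{equation}
Assume \eqref{eq:cond}. If $a_i$ is a largest entry of $\ba$, then the two
summands of $\alpha_i$ in \eqref{eq:ab} are non-negative integers, so one of
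them is $0$ and the other is at most $1$. Thus $\ba$ is a permutation of
$(a,a,a-c)$ with $c\in\{0,1\}$. The same argument, applied to $\beta_i$ for a
largest entry $b_i$ of $\bb$, shows that $\bb$ is a permutation of $(b,b,b-e)$
with $0\le e\le3$.

If $c=1$, then $\alpha_i=1$, and hence $\eps_i=0$, for both indices with
$a_i=a$. If $e\ge1$, then $\beta_i=1$, and hence $\eps_i=0$, for both indices
with $b_i=b$. Suppose that $c=1$, $e\ge1$ and that the two smaller entries are
in different positions, say $\ba=(a,a,a-1)$ and $\bb=(b,b-e,b)$. Then
$\eps_1=\eps_3=0$, so $a+b$ and $a-1+b$ are both even, which is absurd. We may
therefore assume that $\ba=(a,a,a-c)$ and $\bb=(b,b,b-e)$. If
$(c,e)\ne(0,0)$, then $\eps_1=0$, that is, $a+b$ is even.

Conversely, for $\ba$ and $\bb$ of this shape we have
\[
\alpha_1=\alpha_2=c,\qquad
\beta_1=\beta_2=\ceil{e/3},\qquad
\alpha_3\le0,\qquad\beta_3\le0 .
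\]
If $c=e=0$, then all $\alpha_i$ and $\beta_i$ vanish, and the maximum in
\eqref{eq:rho} is the residue of $a+b$ modulo $2$. If $(c,e)\ne(0,0)$ and $a+b$
is even, then the indices $1$ and $2$ contribute exactly $1$ to this maximum,
and the index $3$ contributes at most $1$. This gives the stated values of
$\rho(\HH)$, and the formula for $d$ is \eqref{eq:d}.
\end{proof}

\subsection{Degree \texorpdfstring{$12k+11$}{12k+11}}

\begin{proof}[Proof of Theorem \ref{thmA}]
In the chart $z=1$ put $x_1=x$ and $x_2=y$. Then $x_3=-(x+y)$, $y_1=x+2y$,
$y_2=-(2x+y)$ and $y_3=x-y$, so that $\A_k=\HH(\ba,\bb)$ with
\[
\ba=(k+1,\,k+1,\,k),\qquad\bb=(k+1,\,k+1,\,k-2).
\]
Condition \eqref{eq:adm} reads $3\le k$ for $i=1,2$ and $0\le k-3$ for $i=3$,
so this pair is admissible. Theorem \ref{thmC}, with $a=b=k+1$ and
$(c,e)=(1,3)$, gives $d=12k+11$ and $\rho(\A_k)=(d-1)/2=6k+5$.
\end{proof}

\begin{remark}
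The same proof applies to $\HH\bigl((a,a,a-1),(b,b,b-3)\bigr)$ for all $a\ge3$
and $b\ge4$ with $a+b=2k+2$.
\end{remark}

\begin{example}\label{ex:59}
The first degree not covered by \eqref{eq:AIKN} is $59$. Here $k=4$,
$\ba=(5,5,4)$ and $\bb=(5,5,2)$. On the line $X_1(5)$, for instance, the
singular points are the $23$ integers $s\in[-15,7]$, the five points
$s=-\frac92,-\frac72,\dots,-\frac12$, and the point at infinity.
Table \ref{tab:59} lists $r_L$ for all affine lines of $\A_4$. The largest
value is $29=\floor{59/2}$.
\end{example}

\begin{table}[ht]
\caption{The numbers $r_L$ for the arrangement $\A_4$ of $59$ lines.}
\label{tab:59}
\begin{tabular}{lcccccc}
\toprule
$|j|$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$\\
\midrule
$X_1(j)$, $X_2(j)$ & $18$ & $19$ & $22$ & $23$ & $27$ & $29$\\
$X_3(j)$ & $14$ & $18$ & $20$ & $24$ & $26$ & \\
$Y_1(j)$, $Y_2(j)$ & $26$ & $24$ & $26$ & $27$ & $29$ & $29$\\
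$Y_3(j)$ & $24$ & $26$ & $26$ & & & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{The other degrees}

Outside the class $11$ modulo $12$, the inequality $t(d)\le\floor{d/2}$ is due
to \cite{AIKN}. We include rational examples, since they now take only a few
lines.

\begin{proof}[Proof of Theorem \ref{thmB}]
For $8\le d\le35$ we quote \eqref{eq:AIKN}. Let $d\ge37$ be odd.

If $d=4a+5$, take the arrangement $z\,(x^2-y^2)\,P_a(x)\,P_a(y)=0$. Its affine
singular points are the points of the grid $\{-a,\dots,a\}^2$. So each affine
line has $2a+2=(d-1)/2$ singular points, while the line at infinity has four.

If $d=12a+7$ or $d=12a+3$, then $a\ge3$, and we apply Theorem \ref{thmC} with
$b=a$ and with $(c,e)=(0,0)$ or $(c,e)=(1,1)$, respectively. Both pairs are
admissible. If $d=12k+11$, then $k\ge3$ and we take $\A_k$.

Finally, let $d\ge36$ be even, and delete the line at infinity from the
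arrangement just constructed in degree $d+1$. The remaining lines are not
concurrent, and no $r_L$ increases, so that $\rho\le d/2$.
\end{proof}

\section{Comparison with Jacobian relations}
\label{sec:jac}

For an arrangement $\A\colon f=0$ let $r(\A)$ be the least degree of a non-zero
triple of forms $\theta=(\theta_1,\theta_2,\theta_3)$ with
$\theta_1f_x+\theta_2f_y+\theta_3f_z=0$. Such a triple defines a twisted vector
field on $\PP^2$ which is tangent to every line of $\A$, and so vanishes at
every singular point. Its restriction to $L\in\A$ is a section of
$\mathcal O_L(r(\A)+1)$. When this section is non-zero, we get the well-known
bound
\begin{equation}\label{eq:abe}
r_L\le r(\A)+1,
\end{equation}
compare \cite{Abe}. To obtain $\rho(\A)\le6k+5$ from \eqref{eq:abe}, one would
need $r(\A)\le6k+4$. There is an arithmetic obstruction to this in degree
$12k+11$. It comes from the Frobenius vector field, whose use for arrangements
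over finite fields goes back to Ziegler \cite{Zie} and Yoshinaga \cite{Yos}.

\begin{proposition}\label{P:frob}
Let $\A$ be an arrangement of $d$ lines defined over $\Q$, and let $p$ be a
prime modulo which these lines remain distinct. Then
$r(\A)\ge\min\{p,\,d-1-p\}$.
\end{proposition}

\begin{proof}
Choose a relation $\theta$ of degree $r=r(\A)$ with rational coefficients, put
$v=(x,y,z)$, and let $\omega=v\times\theta$. By Euler's formula $\theta$ is not
a multiple of $v$, so $\omega\ne0$. We rescale $\omega$ to have coprime integer
coefficients. Let $\ell=n\cdot v$ define a line of $\A$, with $n\in\Z^3$
primitive. Then $\ell$ divides $n\cdot\theta$, and hence it divides
$n\times\omega=(n\cdot\theta)v-\ell\theta$. By Gauss's lemma this divisibility
holds over $\Z$, and so also modulo $p$.

We now work over $\overline{\F}_p$, where $\omega$ is still non-zero, and put
$v^{(p)}=(x^p,y^p,z^p)$. At each point of the line $\ell=0$ the vector $\omega$
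is a multiple of $n$, and $n\cdot v^{(p)}=\ell^p=0$. So the form
$\omega\cdot v^{(p)}$, of degree $r+p+1$, vanishes on $d$ distinct lines. If
$r<d-1-p$, this form is zero. As $\omega\cdot v=0$ as well, we then have
$\omega=g\,(v\times v^{(p)})$ for a non-zero rational function $g$. The common
zeros of the entries of $v\times v^{(p)}$ form the finite set $\PP^2(\F_p)$, so
these entries are coprime and $g$ is a polynomial. Comparing degrees gives
$r\ge p$.
\end{proof}

\begin{corollary}
If $k\ge3$ and $6k+5$ is prime, then $r(\A_k)\ge6k+5=\rho(\A_k)$. In
particular, for infinitely many $k$ the inequality \eqref{eq:abe} is strict on
every line of $\A_k$.
\end{corollary}

\begin{proof}
Let $p=6k+5$. Any two of the six linear forms in Theorem \ref{thmA} have
determinant $\pm1$, $\pm2$ or $\pm3$, and two values of $j$ in one pencil
differ by at most $2k+2<p$. Hence the $2p+1$ lines of $\A_k$ remain distinct
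modulo $p$, and Proposition \ref{P:frob} applies. There are infinitely many
primes congruent to $5$ modulo $6$.
\end{proof}

\end{document}
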